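\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[arrow,matrix]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ord}{ord}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathbb D}
\newcommand{\Bp}{\mathbb B^+}
\newcommand{\cO}{\mathcal O}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\tX}{\widetilde X}
\newcommand{\tD}{\widetilde D}
\newcommand{\tDelta}{\widetilde\Delta}
\newcommand{\oX}{\overline X}
\newcommand{\oXp}{\overline{X'}}

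\begin{document}

\title{A short proof of hyperbolicity for singular quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the criterion of Cadorel, Rousseau and Taji for a singular quotient of a bounded symmetric domain to satisfy the Green--Griffiths--Lang conjectures. Cusps and quotient singularities are handled together, and for all subvarieties at once, by the substitution $t=y^e$ at the general point of a divisor. The refinements for balls and polydiscs follow from the same estimate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Green--Griffiths \cite{GG80} and Lang \cite{Lan86} predict that a manifold of general type has a proper algebraic subset containing all its entire curves and all its subvarieties which are not of general type. For compactified quotients of bounded symmetric domains, this is known once the lattice is replaced by a small enough subgroup (\cite{Nad89}, \cite{Rou16}, \cite{Bru16}). Cadorel, Rousseau and Taji \cite{CRT19} found a criterion which applies to the lattice itself, torsion included. Our purpose is to simplify its proof.

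\bigskip

Let $\Omega$ be a bounded symmetric domain of dimension $n$, let $\Gamma\subset\mathrm{Aut}(\Omega)$ be an arithmetic lattice acting freely in codimension one, and put $X=\Omega/\Gamma$. Choose a neat normal subgroup $\Gamma'$ of finite index, and a smooth projective toroidal compactification $\oXp=X'\cup D'$ of $X'=\Omega/\Gamma'$, with normal crossing boundary, on which $G=\Gamma/\Gamma'$ acts \cite{AMRT}. Write $q:\oXp\to\oX=\oXp/G$ for the quotient map, and $D=\oX\setminus X$.

Let $\pi:\tX\to\oX$ be a projective resolution, with exceptional divisor $E=\sum E_i$, and let $G_i$ be the local isotropy group of $\oX$ at a general point of $\pi(E_i)$. We set
$$
\tD=\pi^*D,\qquad \tDelta=\sum_i\Big(1-\frac1{|G_i|}\Big)E_i .
$$
The Bergman metric $h$, with K\"ahler form $\omega$, is scaled so that $\Ric(\omega)=-\omega$. We fix a rational $\gamma>0$ such that its holomorphic sectional curvature is at most $-\gamma$.

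Denote by $\Exc(\tX)$ and $\Exc_{\mathrm{alg}}(\tX)$ the Zariski closures of the union of the non-constant entire curves, and of the union of the positive-dimensional subvarieties not of general type. The augmented base locus of a $\Q$-line bundle $L$ is $\Bp(L)=\bigcap_m\Bs(mL-A)$, where $m>0$ runs over the integers making $mL$ integral. It does not depend on the ample line bundle $A$.

\begin{thma}[\cite{CRT19}]
Put
$$
L=\pi^*K_{\oX}+\tD-\frac1\gamma\big(\tD+\tDelta\big).
$$
The set $\Bp(L)\cup\tD\cup E$ contains both $\Exc(\tX)$ and $\Exc_{\mathrm{alg}}(\tX)$. Hence these two sets lie in a proper algebraic subset whenever $L$ is big.
\end{thma}

We also recover the two companion statements.

\begin{thmb}[\cite{CRT19}]
Suppose that $\Omega$ is the ball, and replace $1/\gamma$ by $n+1$ in $L$. If a subvariety $V\subset\tX$ does not lie in $\Bp(L)\cup\tD\cup E$, then the resolutions of $V$ have big cotangent bundle.
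\end{thmb}

\begin{thmc}[\cite{CRT19}]
For the polydisc, the same conclusion holds with $1/\gamma$ replaced by $n$.
\end{thmc}

The original proof of Theorem A extends $h$ as an orbifold metric, bounds it by a model with mixed cone and cusp singularities, twists it by a section of a multiple of $L$, and appeals to a theorem of Guenancia \cite{Gue18}. The latter rests on singular K\"ahler--Einstein metrics and the minimal model program. Cadorel \cite{Cad18} later saw that one can instead twist the volume form of a subvariety and use Boucksom's criterion \cite{Bou02}. He estimates this volume form on a log resolution of the subvariety, and treats torsion by a further argument inspired by Weissauer \cite{Wei86}. Brunebarbe \cite{Bru20} derives from the same curvature bound a pseudo-effectivity statement for log smooth pairs. For compact quotients, Cadorel, Diverio and Guenancia \cite{CDG19} attach an orbifold divisor to each subvariety and compare it with the ambient one.

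We keep three ideas from these works: the twist by an automorphic form (\cite{Nad89}, \cite{Rou16}, \cite{CRT19}), the Ricci curvature bound on subvarieties (\cite{Cad18}, \cite{Bru20}), and the passage to a normalized fibre product (\cite{Tai82}, \cite{Wei86}, \cite{CRT19}). The simplification concerns the singularities. \emph{All exterior powers of $h$ obey the same pole bound on $\tX$, namely $\tD+\tDelta$} (Proposition \ref{poles}). This reduces to a statement about rational functions, so it can be checked in codimension one. There it holds because the differential of the ramified coordinate occurs at most once in a wedge product.

As a result, the points where several divisors meet are never examined, and no estimate has to be made on a subvariety. We need neither orbifold structures nor normal crossings, on $\tX$ or on its subvarieties. The twisted metrics are continuous on all of $\tX$, so no extension theorem for currents is needed, and the theorems of Guenancia and Boucksom are not used. Apart from textbook material, we quote two results: Mumford's estimate for the canonical bundle of the \emph{neat} quotient, which is also used in \cite{CRT19} and \cite{Cad18}, and the metric characterization of pseudo-effective line bundles.

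\bigskip

The estimates are established in Section \ref{exterior}, and Theorem A is deduced in Section \ref{hyp}. Section \ref{ball} proves Theorems B and C, the latter without foliations and without assuming $\Gamma$ irreducible. The application to Hilbert modular varieties in \cite{CRT19} combines these criteria with a count of modular forms, which we do not revisit.

\section{Exterior powers}\label{exterior}

\subsection{Preliminaries on curvature}

We begin with three known facts. The curvature form of a line bundle metric with $|e|^2=\exp(-u)$ in a local frame $e$ is $\ddb u$. The curvature tensor of a K\"ahler metric is normalized by $\Ric(v,\bar v)=\sum_aR(v,\bar v,e_a,\bar e_a)$ in a unitary frame. Thus one can take $\gamma=2/(n+1)$ for the ball and $\gamma=1/n$ for the polydisc. Recall that $h$ has non-positive bisectional curvature \cite{Mok89}. We write $|\cdot|_h$ for the norms induced by $h$ on $p$-vectors, $1\le p\le n$.

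\begin{lemma}[\cite{Cad18}, \cite{Bru20}]\label{ricci}
Let $f$ be a holomorphic map from an open subset of $\C^p$ to $\Omega$, and let $J=|\partial_1f\wedge\dots\wedge\partial_pf|_h^2$. Then $\ddb\log J\ge\gamma f^*\omega$ wherever $J>0$.
\end{lemma}

\begin{proof}
There $f$ is an immersion, and $\ddb\log J=-\Ric(f^*\omega)$. Complete a unit vector $v=e_1$ to a unitary frame $e_1,\dots,e_p$ of the immersed submanifold. By the Gauss equation, its Ricci curvature in the direction $v$ is at most $\sum_{a\le p}R_h(v,\bar v,e_a,\bar e_a)$. The first term is at most $-\gamma$, and the others are non-positive.
\end{proof}

\begin{lemma}[Ahlfors \cite{Ahl38}]\label{ahlfors}
Let $\lambda\ge0$ be continuous on the disc $|t|\le r$, and let $\kappa>0$. Suppose that $\lambda$ is smooth and satisfies $\partial_t\partial_{\bar t}\log\lambda\ge\kappa\lambda$ at the interior points where it is positive. Then $\lambda(0)\le2/(\kappa r^2)$.
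\end{lemma}

\begin{proof}
If the maximum of $(r^2-|t|^2)^2\lambda(t)$ is positive, it is reached at an interior point, where $\kappa\lambda\le\partial_t\partial_{\bar t}\log\lambda\le2r^2/(r^2-|t|^2)^2$. So this maximum is at most $2r^2/\kappa$.
\end{proof}

By a \emph{pseudo-metric} we mean a hermitian metric which is allowed to vanish.

\begin{lemma}\label{psef}
Let $Q$ be a line bundle on a connected projective manifold, and let $\eta$ be the curvature form of a smooth metric on a $\Q$-line bundle $H$. Suppose that $Q^{-1}$ has a continuous pseudo-metric, not identically zero, such that the squared norm $\lambda$ of each local holomorphic frame is smooth and satisfies $\ddb\log\lambda\ge\eta$ wherever it is positive. Then $Q-H$ is pseudo-effective.
\end{lemma}

\begin{proof}
Let $u$ be a local weight of $H$. The function $\log\lambda-u$ is continuous with values in $[-\infty,\infty)$. It is plurisubharmonic near the points where it is finite, and the sub-mean value inequality is trivial at the others. So it is plurisubharmonic, and by connectedness it is not identically $-\infty$ on any chart. These functions are the weights of a singular metric on $Q-H$ with non-negative curvature current. A line bundle on a projective manifold has such a metric exactly when it is pseudo-effective \cite[Proposition 4.2]{Dem92}.
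\end{proof}

\subsection{Growth estimates}

Put
$$
M=\pi^*(K_{\oX}+D),\qquad B=\tD+\tDelta,\qquad Z=(\tD+E)_{\mathrm{red}},\qquad U=\tX\setminus Z .
$$
Since $\oX$ is $\Q$-factorial, the exceptional locus of $\pi$ is $E$. So $\pi$ identifies $U$ with an open subset of $X_{\mathrm{reg}}$, over which $q$ is \'etale by purity of the branch locus. Hence $h$ descends to $U$.

We denote by $|\cdot|_0$ an arbitrary smooth metric on a bundle over $\tX$. If $N$ is an effective $\Q$-divisor and $kN$ is integral, with canonical section $\sigma_{kN}$, we put $|\sigma_N|=|\sigma_{kN}|_0^{1/k}$. The letter $C$ stands for various positive constants.

The divisor $B$ is supported on $Z$, and
\begin{equation}\label{coef}
\begin{array}{l}
\text{its coefficient is at least $1$ on each component of $\tD$,}\\
\text{and at least $1-1/|G_i|$ on each remaining $E_i$.}
\end{array}
\end{equation}
Only the case of an $E_i$ lying in $\tD$ needs an argument. Near a general point of $\pi(E_i)$, the divisor $|G_i|D$ is Cartier: multiply together the $G_i$-translates of an equation of the pull-back of $D$ to the uniformizing chart. So the coefficient of $E_i$ in $\pi^*D$ is at least $1/|G_i|$, and its coefficient in $B$ is at least $1$.

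The following proposition contains all that we need to know about the poles of $h$.

\begin{proposition}\label{poles}
For $1\le p\le n$ and $\xi\in\Lambda^pT_U$, we have $|\sigma_B|\,|\xi|_h\le C|\xi|_0$.
\end{proposition}

\begin{proof}
We start on the manifold $\oXp$, in coordinates where $D'=\{z_1\cdots z_l=0\}$. The flows of the vector fields $z_i\partial/\partial z_i$ ($i\le l$) and $\partial/\partial z_i$ ($i>l$) preserve $X'$. Near the origin, they are defined for complex times $|t|\le r$, with a fixed $r>0$. Lemmas \ref{ricci} and \ref{ahlfors}, applied to the integral curves, show that these fields have bounded $h$-norm. So do their wedge products. Thus, for any local frame $(\alpha_I)$ of $\Omega^p_{\oXp}(\log D')$, we have locally on $\oXp$
\begin{equation}\label{logbound}
|\xi|_h\le C\sum_I|\alpha_I(\xi)|\qquad(\xi\in\Lambda^pT_{X'}).
\end{equation}

Let $Y$ be the normalization of the main component of $\oXp\times_{\oX}\tX$:
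$$
\xymatrix{
Y\ar[rr]^{\nu}\ar[d]_{\rho}&&\tX\ar[d]^{\pi}\\
\oXp\ar[rr]^{q}&&\oX .
}
$$
Here $\nu$ is the quotient by $G$ and $\rho$ is equivariant. On $\nu^{-1}(U)$ both maps are local isomorphisms, and $\nu^*h=\rho^*h$.

Fix $y\in Y$ and an integer $k>0$ with $kB$ integral. In the Zariski topology, choose a section $\alpha$ of $\Omega^p_{\oXp}(\log D')$ near $\rho(y)$, as well as a section $\xi$ of $\Lambda^pT_{\tX}$ and an equation $b$ of $kB$ near $\nu(y)$. Evaluating $\rho^*\alpha$ on the lift of $\xi$ gives a rational function $g$ on $Y$. By \eqref{logbound} and the compactness of $Y$, it suffices to show that $g^k\,\nu^*b$ is regular at $y$. As $Y$ is normal, we only have to check that the pole order of $g$ along each prime divisor $F\ni y$ is at most $\ord_F\nu^*B$.

Near a general point of $F$, there are analytic coordinates in which $F=\{y_1=0\}$ and $\nu$ is given by $(t_1,\dots,t_n)=(y_1^e,y_2,\dots,y_n)$. Then
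$$
dy_1=\frac{dt_1}{e\,y_1^{e-1}},\qquad\frac{dy_1}{y_1}=\frac{dt_1}{e\,y_1^{e}},\qquad dy_j=dt_j\quad(j\ge2).
$$
The coefficients of $\xi$ in the coordinates $t$ are holomorphic, and $dy_1$ occurs at most once in each term of $\rho^*\alpha$.

If $\rho(F)\subset D'$, the form $\rho^*\alpha$ is logarithmic along $F$, so $g$ has a pole of order at most $e$. In this case $\nu(F)$ is a component of $\tD$, and $\ord_F\nu^*B\ge e$ by \eqref{coef}.

Otherwise $\rho^*\alpha$ is holomorphic at a general point of $F$, so $g$ has a pole of order at most $e-1$. If $e=1$ we are done. If $e>1$, then $\nu(F)$ is one of the $E_i$. The subgroup of $G$ fixing $F$ pointwise has order $e$ and fixes $\rho(F)$ pointwise, so $e\le|G_i|$. By \eqref{coef}, $\ord_F\nu^*B\ge e(1-1/|G_i|)\ge e-1$.
\end{proof}

We also need to bound the norm of an automorphic form. Let $m>0$ be such that $m(K_{\oX}+D)$ is Cartier. On $U$ the bundle $mM$ is $K_U^{\otimes m}$, so $h$ induces a norm $\|\cdot\|$ on it.

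\begin{lemma}\label{growth}
For every $\varepsilon>0$, we have $\|\cdot\|\le C_\varepsilon|\sigma_Z|^{-\varepsilon}|\cdot|_0$ on $mM|_U$.
\end{lemma}

\begin{proof}
Mumford's estimate \cite[Theorem 3.1 and Proposition 3.4]{Mum77} says that the $h$-norm of a local generator of $K_{\oXp}+D'$ is locally at most $C(1+|\log|w||)^N$ for some $N$, where $w$ is an equation of $D'$.

In codimension one, $q$ ramifies only along $D'$, so $q^*(K_{\oX}+D)=K_{\oXp}+D'$ by Hurwitz's formula. Hence a local generator $\tau$ of $m(K_{\oX}+D)$ pulls back to a generator of $m(K_{\oXp}+D')$, and $\|q^*\tau\|\le C_\delta|w|^{-\delta}$ for all $\delta>0$. Let $a$ be a local equation of a Cartier multiple of $D$. Since $w$ divides $q^*a$, we get $\|\tau\|\le C_\delta|a|^{-\delta}$. Finally, $\pi^*\tau$ generates $mM$, and $\pi^*a$ divides a power of an equation of $Z$.
\end{proof}

\section{Hyperbolicity of singular quotients}\label{hyp}

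\subsection{Continuous pseudo-metrics}

We now construct one function which cancels the poles of all the exterior powers of $h$. For a rational $c>0$, put $L_c=M-\frac1cB$. Theorems A, B and C correspond to $c=\gamma$, $c=\frac1{n+1}$ and $c=\frac1n$.

\begin{lemma}\label{weight}
Let $x\in U\setminus\Bp(L_c)$. There exist an ample $\Q$-line bundle $H$ on $\tX$, with a smooth metric of curvature $\eta>0$, and a continuous function $\varphi\ge0$ on $U$, with $\varphi(x)>0$, such that:
\begin{enumerate}
\item wherever it is positive, $\varphi$ is smooth and $\ddb\log\varphi=\eta-c\,\omega$;
\item for every $p$, the function $\varphi\,|\xi|_h^2$, extended by zero over $Z$, is continuous on $\Lambda^pT_{\tX}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an ample line bundle $A$ such that $A+Z$ is ample. By the definition of $\Bp$, some $mL_c-A-Z$ has a section not vanishing at $x$. Take a power of this section, and replace $m$ and $A$ by the corresponding multiples, so that $m(K_{\oX}+D)$ and $\frac mcB$ are Cartier. As $x\notin Z$, we obtain
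$$
s\in H^0(\tX,mM-A),\qquad s(x)\ne0,\qquad\operatorname{div}(s)\ge\frac mcB+Z .
$$
Give $A$ a smooth metric of curvature $\theta>0$, and let $\|s\|$ be the norm on $U$ defined by this metric and by $h$. Put
$$
\varphi=\|s\|^{2c/m},\qquad H=\frac cmA,\qquad\eta=\frac cm\theta .
$$
Since $\Ric(\omega)=-\omega$, we have $\ddb\log\|s\|^2=\theta-m\omega$ where $s\neq0$. This is (1).

Lemma \ref{growth} with $\varepsilon=\frac12$ gives $\|s\|\le C|\sigma_B|^{m/c}|\sigma_Z|^{1/2}$. Together with Proposition \ref{poles}, this yields
$$
\varphi\,|\xi|_h^2\le C|\sigma_Z|^{c/m}\,|\sigma_B|^2|\xi|_h^2\le C|\sigma_Z|^{c/m}|\xi|_0^2 ,
$$
and (2) follows.
\end{proof}

\subsection{Proof of Theorem A}

It remains to pull these pseudo-metrics back.

\begin{proof}
Let $f:S\to\tX$ be either a non-constant entire curve or a projective resolution of a subvariety, and let $p=\dim S\ge1$. Assume that $f(S)\not\subset\Bp(L)\cup Z$. Choose $o\in S$ such that $f$ is an immersion at $o$ and $x=f(o)\notin\Bp(L)\cup Z$. Apply Lemma \ref{weight} with $c=\gamma$, and put, in local coordinates on $S$,
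$$
\lambda=(\varphi\circ f)\,|\partial_1f\wedge\dots\wedge\partial_pf|_h^2 ,
$$
with $\lambda=0$ on $f^{-1}(Z)$. By (2), these functions define a continuous pseudo-metric on $K_S^{-1}$, and $\lambda(o)>0$. Wherever $\lambda>0$, (1) and Lemma \ref{ricci} give
\begin{equation}\label{main}
\ddb\log\lambda\ge(f^*\eta-\gamma f^*\omega)+\gamma f^*\omega=f^*\eta .
\end{equation}

If $S$ is projective, Lemma \ref{psef} shows that $K_S-f^*H$ is pseudo-effective. Moreover $f^*H$ is big, because $f$ is birational onto its image. So $K_S$ is big.

If $S=\C$, we may take $o=0$. By (2) and the compactness of $\tX$, there is $\kappa>0$ such that $\kappa\,\varphi|v|_h^2\le|v|_\eta^2$ on $T_{\tX}$. Then \eqref{main} gives $\partial_t\partial_{\bar t}\log\lambda\ge\kappa\lambda$ wherever $\lambda>0$. Letting $r\to\infty$ in Lemma \ref{ahlfors}, we find $\lambda(0)=0$, a contradiction.

Thus the algebraic set $\Bp(L)\cup Z$ contains $\Exc(\tX)$ and $\Exc_{\mathrm{alg}}(\tX)$. If $L$ is big, it is a proper subset by Kodaira's lemma.
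\end{proof}

\begin{remark}
The proof works for every $\Q$-divisor $B$ supported on $Z$ and satisfying \eqref{coef}. One may therefore use larger isotropy groups. One may also take $\tD$ reduced and keep in $\tDelta$ only the divisors whose image meets $X$, which is how these divisors are handled in \cite[Section 3]{CRT19}.

If the fractional coefficients of $\pi^*D$ are kept, however, the divisors over $D$ cannot be dropped from $\tDelta$. Let $\Sigma$ be the modular curve $X(14)$, which has genus $49$ and $72$ cusps, and let the Galois group $G$ of $\Sigma\to X(2)=\mathbb P^1$ act diagonally on $\oXp=\Sigma^2$. Non-trivial elements have only isolated fixed points, all in the boundary, so $X$ is smooth. With $\gamma=\frac12$, the divisor $K_{\oX}+D-\frac1\gamma D$ is ample, since $2\cdot49-2>72$. Yet the image of the diagonal is a rational curve meeting $X$.
\end{remark}

\section{Quotients of balls and polydiscs}\label{ball}

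\subsection{Big cotangent bundles}

Let $V\not\subset\Bp(L_c)\cup Z$ be a subvariety of positive dimension, and let $f:S\to\tX$ be a resolution of $V$. Spaces of symmetric differentials are bimeromorphic invariants, so we may take $S$ projective. Put $S^\circ=f^{-1}(U)$. As in \cite{Cad16}, we work on the bundle $\varpi:P\to S$ of lines in $T_S$. By definition, $\Omega^1_S$ is big when $\cO_P(1)$ is.

\begin{lemma}\label{finsler}
Let $N\ge0$ be a continuous function on $T_{S^\circ}$, not identically zero, with $N(tv)=|t|^2N(v)$ and $N(v)\le|df(v)|_h^2$. Suppose that, wherever it is positive, $N$ is smooth and $\ddb\log N$ dominates the pull-back of $c\,\omega$. Then $\Omega^1_S$ is big.
\end{lemma}

\begin{proof}
Choose $v$ with $N(v)>0$ above a point $o$ such that $f(o)\notin\Bp(L_c)$, and apply Lemma \ref{weight} at $f(o)$. By (2) with $p=1$, the function $(\varphi\circ f)N$ extends by zero to a continuous pseudo-metric on $\cO_P(-1)$. By (1) and Lemma \ref{psef}, $\cO_P(1)-\varpi^*f^*H$ is pseudo-effective.

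On the other hand, $\cO_P(1)+\varpi^*A$ is ample for some line bundle $A$ on $S$. As $f^*H$ is big, $kf^*H-A$ is effective for some $k>0$. So $\cO_P(1)+k\varpi^*f^*H$ is big, and so is
$$
\cO_P(k+1)=k\big(\cO_P(1)-\varpi^*f^*H\big)+\big(\cO_P(1)+k\varpi^*f^*H\big).
$$
This proves the lemma.
\end{proof}

\subsection{Proofs of Theorems B and C}

In each case we exhibit a function $N$.

\begin{proof}[Proof of Theorem B]
The bisectional curvature of the ball is at most $-\frac1{n+1}$. Equivalently, on $T_\Omega$ minus its zero section, $\ddb\log|v|_h^2$ dominates the pull-back of $\frac1{n+1}\omega$. Apply Lemma \ref{finsler} with $N(v)=|df(v)|_h^2$ and $c=\frac1{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem C]
The argument of \cite{CRT19} uses the symmetric differential $dz_1\cdots dz_n$, and needs the theory of foliations to ensure that it does not vanish on $V$. We discard the factors that vanish.

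Lift $f$ locally on $S^\circ$ to a map $(f_1,\dots,f_n)$ into $\D^n$, and let $I$ be the set of indices for which $f_i$ is not constant. Two lifts differ by a permutation of the factors and by automorphisms of each of them. Since $S^\circ$ is connected, $r=|I|$ is a constant with $1\le r\le n$, and
$$
N(v)=\prod_{i\in I}\left(\frac{2\,|df_i(v)|^2}{(1-|f_i|^2)^2}\right)^{1/r}
$$
is a well-defined continuous function on $T_{S^\circ}$, not identically zero. The terms in parentheses add up to $|df(v)|_h^2$, so $N(v)\le|df(v)|_h^2$. Wherever $N>0$,
$$
\ddb\log N=\frac1r\sum_{i\in I}\ddb\log\frac1{(1-|f_i|^2)^2}=\frac1rf^*\omega\ge\frac1nf^*\omega .
$$
Lemma \ref{finsler} applies with $c=\frac1n$.
\end{proof}

\end{document}
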